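\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\jw}{{}^{J}W}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tF}{\tilde{\mathcal{F}}}
\newcommand{\MBS}{\mathcal{M}_{BS}}
\newcommand{\SDL}{\mathbb{SDL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wall}[1]{\fill[gray!50] (#1-0.2,0) rectangle (#1,1.5);}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

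\title{Double-Leaves in the Spherical Category: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Fell's theorem that spherical double-leaves form a basis for the morphism spaces of the diagrammatic spherical category. A rank count replaces the diagrammatic rewriting of the original proof. The argument works over any integral domain and for any standard parabolic subgroup, finite or not.
\end{abstract}

\section{Introduction}

The simple characters of a reductive group in characteristic $p$ are not always given by Lusztig's formula \cite{Wil17}. Riche and Williamson \cite{RW21} express them instead through the $p$-canonical basis of a \emph{spherical module} $M(J)$ over the Hecke algebra. Computing this basis calls for a categorification of $M(J)$ with explicit morphism spaces. One such is the \emph{diagrammatic spherical category} $\MBS=\MBS(J)$. It is obtained from the diagrammatic Hecke category $\cD$ of Elias and Williamson \cite{EW16} by adding a wall, on which strands with colours in $J$ may end. Elias \cite{Eli16} introduced it in type $A$, and Fell \cite{Fel25} in all types.

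The main theorem of \cite{Fel25} says that a certain collection $\mathcal{SDL}_{\un x,\un y}$ of \emph{spherical double-leaves} is a basis for the morphisms $\un x\to\un y$. We prove it in the following form. Let $(W,S)$ be a Coxeter system, let $\mathfrak h$ be a realization over an integral domain $\kk$ as in Section \ref{realizations}, and let $R=\operatorname{Sym}(\mathfrak h^*)$.

\begin{thm}\label{main}
Let $J$ be any subset of $S$. For all expressions $\un x,\un y$, and for all choices made in constructing the light-leaves, $\mathcal{SDL}_{\un x,\un y}$ is a basis of the right $R$-module $\Hom_{\MBS}(\un x,\un y)$.
\end{thm}

In \cite{Fel25} the group $W_J$ is finite and $\kk$ is infinite, complete and local. We need none of these assumptions.

The point of our proof is that no diagram has to be rewritten in terms of spherical double-leaves. Bending strands reduces the size of any morphism space to that of a space $\Hom_{\MBS}(\varnothing,\un y)$. There the wall either absorbs or annihilates the lower half of each ordinary double-leaf. What survives is a spanning set with exactly the expected degrees. On the other hand, the spherical double-leaves are linearly independent modulo every prime ideal of $\kk$, by triangularity. Comparing ranks shows that they are a basis.

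\subsection{Earlier work}

Fell proves spanning by designing a special family of ordinary light-leaves, converting them case by case into spherical ones, and then removing polynomials and choices of braid moves by a further induction \cite[\S7]{Fel25}. Linear independence is proved there with the help of two auxiliary diagrammatic categories \cite[\S\S5--6]{Fel25}. Our proof uses neither the conversion nor these categories.

We quote two facts about $\cD$, both of which are also inputs to Fell's proof: the functor from $\cD$ to bimodules (Theorem \ref{abe}), and the fact that ordinary double-leaves span in $\cD$ (Theorem \ref{ew}). Everything that concerns the wall is proved here.

Several ideas are borrowed. Moving the wall strands to the boundary and expanding in ordinary leaves is the first step of Fell's spanning proof, where it is credited to Williamson. Combining linear independence with a rank count goes back to Libedinsky \cite{Lib08}, who took the rank from Soergel's Hom formula. Triangularity after localization is the method of \cite[Prop.~6.6]{EW16} and \cite[\S6]{Fel25}, and Section \ref{independence} is a streamlined form of it. What we add is the upper bound of Proposition \ref{bound}, obtained directly from the wall relations, and its use in place of a spanning algorithm.

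Elias's proof in type $A$ rests on an explicit idempotent for the longest element of $W_J$. Light-leaves for singular Soergel bimodules are constructed in \cite{EKLP}. The anti-spherical analogue of Theorem \ref{main} is due to Libedinsky and Williamson \cite{LW22}, who suggested that the spherical case could also be treated without finiteness of $W_J$.

\subsection{Structure of this paper}

\begin{itemize}
\item Sections \ref{coxeter} and \ref{hecke} fix notation for the spherical module, the Hecke category and its localization.
\item Section \ref{spherical} recalls $\MBS$ and its double-leaves, and constructs a functor to bimodules.
\item Section \ref{independence} proves linear independence.
\item Section \ref{spanning} proves the upper bound and deduces Theorem \ref{main}.
\item Section \ref{consequences} records two consequences.
\end{itemize}

\section{Coxeter Systems and the Hecke Algebra}\label{coxeter}

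Let $(W,S)$ be a Coxeter system of finite rank with length function $l$. An \emph{expression} is a sequence $\un x=(s_1,\dots,s_n)$ in $S$, and $\un x^{\rev}$ is its reverse. A reduced expression is called a \emph{rex}. A \emph{subexpression} $\un e\subset\un x$ is an element of $\{0,1\}^n$, and $\un x^{\un e}:=s_1^{e_1}\cdots s_n^{e_n}$. We write $\un 1$ for a subexpression consisting only of ones.

\subsection{The spherical module}

The facts in this subsection are standard; see \cite{Deo87} or \cite[\S2]{LW22}. Fix $J\subset S$, and let $\jw$ be the set of minimal representatives of $W_J\backslash W$. A pair $(z,s)\in\jw\times S$ has exactly one of three \emph{types}:
\[
U:\ zs\in\jw,\ zs>z;\qquad D:\ zs\in\jw,\ zs<z;\qquad X:\ zs=tz>z\text{ for some }t\in J.
\]

Let $H$ be the Hecke algebra over $\Z[v^{\pm1}]$, with standard basis $\{\delta_w\}$ and $\delta_s^2=1+(v^{-1}-v)\delta_s$. Put $b_s=\delta_s+v$ and $b_{\un x}=b_{s_1}\cdots b_{s_n}$. The spherical module is $M(J)=\Z[v^{\pm1}]\otimes_{H_J}H$, where $\delta_s$ acts on $\Z[v^{\pm1}]$ by $v^{-1}$ for $s\in J$. It has a basis $m_z=1\otimes\delta_z$ indexed by $z\in\jw$. We have $1\otimes\delta_{uz}=v^{-l(u)}m_z$ for $u\in W_J$, and
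\begin{equation}\label{action}
m_zb_s=\begin{cases}
m_{zs}+vm_z&\text{in type }U,\\
m_{zs}+v^{-1}m_z&\text{in type }D,\\
(v+v^{-1})m_z&\text{in type }X.
\end{cases}
\end{equation}
Let $\langle\cdot,\cdot\rangle$ be the $\Z[v^{\pm1}]$-bilinear form for which the $m_z$ are orthonormal. By \eqref{action} the matrix of $b_s$ is symmetric, so
\begin{equation}\label{adjoint}
\langle m\,b_{\un x^{\rev}},m'\rangle=\langle m,m'b_{\un x}\rangle\qquad(m,m'\in M(J)).
\end{equation}

\subsection{Realizations}\label{realizations}

Let $\kk$ be an integral domain. Let $\mathfrak h$ be a realization of $(W,S)$ over $\kk$ in the sense of \cite[Def.~5.1]{Haz24}, with simple roots $\alpha_s\in\mathfrak h^*$ and coroots $\alpha_s^\vee\in\mathfrak h$. This includes the condition on two-coloured quantum binomial coefficients that makes $\cD$ well defined. As in \cite{Fel25}, we assume \emph{Demazure surjectivity}: the maps $\alpha_s:\mathfrak h\to\kk$ and $\alpha_s^\vee:\mathfrak h^*\to\kk$ are onto. Also as there, diagrams are taken up to isotopy with the relations of \cite[\S5.2]{EW16}, which presupposes that $\mathfrak h$ is balanced. The action of $W$ on $\mathfrak h$ need not be faithful.

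Grade $R$ by $\deg\mathfrak h^*=2$, and put $\partial_s(r)=(r-s(r))/\alpha_s$. Choose $\varpi_s\in\mathfrak h^*$ with $\partial_s(\varpi_s)=1$. Then $R=R^s\oplus R^s\varpi_s$. Let $A$ be the ring obtained from $R$ by inverting all the \emph{roots} $w(\alpha_s)$. The group $W$ acts on $A$. For every prime ideal $\fp\subset\kk$ we have
\begin{equation}\label{prime}
\fp A\cap R=\fp R.
\end{equation}
Indeed, $\fp R$ is prime, and it contains no root because each root takes the value $1$ somewhere on $\mathfrak h$.

\section{The Hecke Category and Localization}\label{hecke}

\subsection{Diagrams and bimodules}

The objects of the monoidal category $\cD$ are expressions. Diagrams are read upwards, and $\ol\phi$ denotes the diagram $\phi$ turned upside-down. Morphisms are generated by polynomials in $R$, by the dots $\eps_s:(s)\to\varnothing$ and $\ol\eps_s$ of degree $1$, by the trivalent vertices $\mu_s:(s,s)\to(s)$ and $\ol\mu_s$ of degree $-1$, and by the $2m_{st}$-valent vertices
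\[
\beta_{s,t}:(s,t,\dots)\to(t,s,\dots)\qquad(s\neq t,\ m_{st}<\infty)
\]
of degree $0$. Caps and cups are the maps $\eps_s\mu_s$ and $\ol\mu_s\ol\eps_s$. The needle relation gives $\mu_s\ol\mu_s=0$. A \emph{rex move} is a composite of maps $\id\otimes\beta_{s,t}\otimes\id$ between reduced expressions.

Let $B_s=R\otimes_{R^s}R(1)$ and $BS(\un x)=B_{s_1}\otimes_R\cdots\otimes_RB_{s_n}$. Let $1_{\un x}=1\otimes\cdots\otimes1\in BS(\un x)$ be the \emph{$1$-tensor}. In $B_s$ put
\[
d_0=\varpi_s\otimes1-1\otimes s(\varpi_s),\qquad d_1=\varpi_s\otimes1-1\otimes\varpi_s.
\]
These elements satisfy
\begin{equation}\label{dbasis}
r\,d_i=d_i\,s^i(r)\quad(r\in R),\qquad d_0-d_1=(1\otimes1)\alpha_s.
\end{equation}
Since $1\otimes1$ and $d_1$ are a right $R$-basis of $B_s$, it follows that the elements
\[
d_{\un e}:=d_{e_1}\otimes\cdots\otimes d_{e_n}\qquad(\un e\subset\un x)
\]
are a right $A$-basis of $BS(\un x)\otimes_RA$. It also follows that every coordinate of $1_{\un x}$ in this basis is a unit of $A$. We write $d_{\un e}^*$ for the dual basis.

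The following functor was introduced in \cite{EW16}. Its existence in the present generality is due to Abe; see also \cite{EW23,Haz24}.

\begin{thm}[{\cite[Thms.~1.2 and 1.3]{Abe24}}]\label{abe}
There is a monoidal functor $\cF$ from $\cD$ to graded $R$-bimodules with $\cF(\un x)=BS(\un x)$, under which polynomials act by multiplication and
\[
\eps_s(p\otimes q)=pq,\quad\ol\eps_s(1)=d_0,\quad\mu_s(p\otimes q\otimes r)=p\,\partial_s(q)\otimes r,\quad\ol\mu_s(p\otimes q)=p\otimes1\otimes q.
\]
The image of $\beta_{s,t}:\un x\to\un y$ sends $1_{\un x}$ to $1_{\un y}$, and it sends $d_{\un e}$ into the $A$-span of those $d_{\un f}$ with $\un y^{\un f}=\un x^{\un e}$.
\end{thm}

Here and below we use one symbol for a diagram and for the map it induces.

\subsection{Localization}

Substituting $d_0$ and $d_1$ into these formulas gives
\begin{equation}\label{matrices}
\begin{gathered}
\eps_s(d_0)=\alpha_s,\qquad\eps_s(d_1)=0,\qquad\ol\eps_s(1)=d_0,\\
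\mu_s(d_{(i,j)})=d_{i+j},\qquad\ol\mu_s(d_k)=\sum_{i+j=k}(-1)^j\,d_{(i,j)}\,\alpha_s^{-1},
\end{gathered}
\end{equation}
where indices are added modulo $2$ (compare \cite[\S2]{EW23}).

\begin{rem}
When $W$ has a parabolic subgroup of type $H_3$, one relation of $\cD$ is left undetermined in \cite{EW16}. It is supplied in \cite{Nec26}, where Theorem \ref{ew} below is extended to this case. The relation holds after localization, hence for bimodules, so Theorem \ref{abe} extends too. Its form plays no role in our argument.
\end{rem}

\section{Spherical Diagrammatics}\label{spherical}

\subsection{The diagrammatic category}

\begin{defn}[\cite{Eli16,Fel25}]
The objects of $\MBS$ are expressions. Its morphisms are $\kk$-linear combinations of isotopy classes of diagrams as in $\cD$, except that strands with colours in $J$ may end on a wall at the left. Each such ending has degree $-1$. For an expression $\un u$ in $J$, let $\omega_{\un u}:\varnothing\to\un u$ be the diagram of parallel strands running from the wall to the top, and put $\omega_s=\omega_{(s)}$. We impose the relations of $\cD$, and at any place along the wall we impose the \emph{wall relations}
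\begin{equation}\label{wallrel}
\eps_s\circ\omega_s=\id_\varnothing,\qquad\ol\mu_s\circ\omega_s=\omega_{(s,s)},\qquad\beta_{s,t}\circ\omega_{(s,t,\dots)}=\omega_{(t,s,\dots)}\qquad(s,t\in J).
\end{equation}
\end{defn}

In pictures, with $m_{st}=3$, these relations are as follows.
\begin{center}
\begin{tikzpicture}[scale=0.9,thick]
\wall{0}
\draw[red] (0,0.75)--(0.5,0.75); \fill[red] (0.5,0.75) circle (2pt);
\node at (1,0.75) {$=$};
\wall{1.6}
\wall{3.4}
\draw[red] (3.4,0.4) to[out=0,in=-90] (4,0.9)--(3.7,1.5);
\draw[red] (4,0.9)--(4.3,1.5);
\node at (4.7,0.75) {$=$};
\wall{5.3}
\draw[red] (5.3,0.9) to[out=0,in=-90] (5.7,1.5);
\draw[red] (5.3,0.4) to[out=0,in=-90] (6.2,1.5);
\wall{7.8}
\draw[red] (7.8,1)--(8.5,0.8)--(7.8,0.2); \draw[blue] (7.8,0.6)--(8.5,0.8);
\draw[blue] (8.2,1.5)--(8.5,0.8)--(9,1.5); \draw[red] (8.5,0.8)--(8.6,1.5);
\node at (9.4,0.75) {$=$};
\wall{10}
\draw[blue] (10,1) to[out=0,in=-90] (10.4,1.5);
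\draw[red] (10,0.6) to[out=0,in=-90] (10.8,1.5);
\draw[blue] (10,0.2) to[out=0,in=-90] (11.2,1.5);
\end{tikzpicture}
\end{center}
The category $\cD$ acts on $\MBS$ on the right, and $R$ acts on morphisms through the rightmost region.

Let $\phi:\un x\to\un y$ be a diagram whose wall strands, read downwards, have colours $\un u$. Swinging the wall down into the bottom boundary gives a diagram $\psi:(\un u,\un x)\to\un y$ of $\cD$, and
\begin{equation}\label{unfold}
\phi=\psi\circ(\omega_{\un u}\otimes\id_{\un x}).
\end{equation}

\begin{lem}\label{functor}
The rule $\tF(\phi)(b)=\cF(\psi)(1_{\un u}\otimes b)$ defines a functor $\tF$ from $\MBS$ to $(R^J,R)$-bimodules, with $\tF(\un x)=BS(\un x)$. It is compatible with the right action of $\cD$.
\end{lem}

\begin{proof}
The map $\tF(\phi)$ is a bimodule map because $R^J$ commutes with $1_{\un u}$. Isotopies and relations of $\cD$ do not change $\cF(\psi)$. A wall relation removes $\eps_s$, $\ol\mu_s$ or $\beta_{s,t}$ from the bottom of $\psi$ on the wall strands, and each of these sends the $1$-tensor to the $1$-tensor. So $\tF(\phi)$ is well defined. If $\phi'$ corresponds to $(\un u',\psi')$, then $\phi'\circ\phi$ corresponds to the word $(\un u',\un u)$ and the diagram $\psi'\circ(\id_{\un u'}\otimes\psi)$. Since $1_{\un u'}\otimes1_{\un u}=1_{(\un u',\un u)}$, composition is respected. The last claim holds because $\cF$ is monoidal.
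\end{proof}

For $t\in J$ we have $\ol\omega_t=\eps_t\mu_t\circ(\omega_t\otimes\id)$. So \eqref{dbasis} and \eqref{matrices} give
\begin{equation}\label{plug}
\omega_t(1)=(d_0-d_1)\alpha_t^{-1},\qquad\ol\omega_t(d_1)=1.
\end{equation}

\subsection{Spherical light-leaves}

We recall the construction of \cite[\S4.2]{Fel25}. Let $\un e\subset\un x=(s_1,\dots,s_n)$. Let $z_k\in\jw$ represent the coset $W_Js_1^{e_1}\cdots s_k^{e_k}$, and put $z(\un e)=z_n$. The \emph{label} of step $k$ is the type of $(z_{k-1},s_k)$ followed by the digit $e_k$. Choose a rex $\un z_k$ of each $z_k$. With $s=s_k$, let $\phi_k:(\un z_{k-1},s)\to\un z_k$ be the diagram in the following table, followed by any rex move to $\un z_k$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{label}&\text{diagram}&z_k&\text{degree}\\\hline
U1&\id&z_{k-1}s&0\\
U0,\ X0&\id\otimes\eps_s&z_{k-1}&1\\
D0&(\id\otimes\mu_s)\circ(\gamma\otimes\id_s)&z_{k-1}&-1\\
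D1&(\id\otimes\eps_s\mu_s)\circ(\gamma\otimes\id_s)&z_{k-1}s&0\\
X1&(\ol\omega_t\otimes\id)\circ\gamma&z_{k-1}&-1
\end{array}
\]
For $D0$ and $D1$, the map $\gamma$ is any rex move from $\un z_{k-1}$ to a rex ending in $s$. For $X1$, it is any rex move from $(\un z_{k-1},s)$ to a rex beginning with the element $t\in J$ such that $z_{k-1}s=tz_{k-1}$. Put $SLL_0=\id_\varnothing$ and $SLL_k=\phi_k\circ(SLL_{k-1}\otimes\id_{s_k})$. The \emph{spherical light-leaf} is $SLL_{\un x,\un e}:=SLL_n$.

The last two columns of the table match the terms of \eqref{action}. By induction on $n$,
\begin{equation}\label{deodhar}
m_{id}\,b_{\un x}=\sum_{\un e\subset\un x}v^{\deg SLL_{\un x,\un e}}\,m_{z(\un e)}.
\end{equation}

\subsection{The double-leaves}

Fix a rex of each $z\in\jw$. For each $\un x$ and $\un e\subset\un x$, fix a light-leaf whose target is the chosen rex of $z(\un e)$. The collection $\mathcal{SDL}_{\un x,\un y}$ consists of the maps
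\[
\SDL_{\un f,\un e}:=\ol{SLL}_{\un y,\un f}\circ SLL_{\un x,\un e}\qquad(\un e\subset\un x,\ \un f\subset\un y,\ z(\un e)=z(\un f)).
\]
By \eqref{deodhar}, their degrees are recorded by
\begin{equation}\label{count}
\sum_{z(\un e)=z(\un f)}v^{\deg\SDL_{\un f,\un e}}=\langle m_{id}b_{\un y},\,m_{id}b_{\un x}\rangle.
\end{equation}

For $J=\varnothing$ the construction gives the ordinary light-leaves $LL_{\un x,\un e}$ of $\cD$. Each is a composite of maps $\id\otimes g\otimes\id$, where $g$ is some $\eps_s$, $\mu_s$ or $\beta_{s,t}$.

\begin{thm}[{\cite[Thm.~6.12]{EW16}}]\label{ew}
The maps $\ol{LL}_{\un y,\un f}\circ LL_{\un x,\un e}$ with $\un x^{\un e}=\un y^{\un f}$ span the right $R$-module $\Hom_{\cD}(\un x,\un y)$.
\end{thm}

\section{Linear Independence}\label{independence}

Applying $\tF$ and tensoring with $A$ turns a morphism $\phi:\un x\to\un y$ of $\MBS$ into a matrix over $A$. Its $(\un f,\un e)$ entry is $d_{\un f}^*(\phi(d_{\un e}))$.

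\begin{prop}\label{indep}
Let $\fp$ be a prime ideal of $\kk$, possibly zero, and let $\phi=\sum\SDL_{\un f,\un e}\cdot r_{\un f,\un e}$ with $r_{\un f,\un e}\in R$. If all matrix entries of $\phi$ lie in $\fp A$, then all $r_{\un f,\un e}$ lie in $\fp R$.
\end{prop}

We treat a light-leaf and its upside-down version at the same time. Say that a diagram $\phi:\un x\to\un y$ \emph{carries} $\un e\subset\un x$ to $\un f\subset\un y$ if
\[
\phi(d_{\un e})\in d_{\un f}\,A^\times\qquad\text{and}\qquad d_{\un e}^*\circ\ol\phi\in A^\times d_{\un f}^*.
\]
Say that $\phi$ \emph{kills} $\un e$ if $\phi(d_{\un e})=0$ and $d_{\un e}^*\circ\ol\phi=0$. We use two rules.
\begin{itemize}
\item If $\phi$ carries $\un e$ to $\un f$, and $\psi$ carries $\un f$ to $\un g$ (or kills $\un f$), then $\psi\circ\phi$ carries $\un e$ to $\un g$ (or kills $\un e$). If $\phi$ kills $\un e$, so does $\psi\circ\phi$.
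\item If $\phi$ carries $\un e$ to $\un f$ (or kills $\un e$), then $\phi\otimes\id$ carries $(\un e,\un g)$ to $(\un f,\un g)$ (or kills $(\un e,\un g)$) for every $\un g$. The same holds for strands added on the left of a diagram of $\cD$.
\end{itemize}
The first rule is immediate. For the second, \eqref{dbasis} shows that adding strands gives a block diagonal matrix, each block being the old matrix twisted by an element of $W$.

\begin{lem}\label{generators}
\begin{enumerate}
\item[(a)] The dot $\eps_s$ carries $(0)$ to the empty subexpression and kills $(1)$.
\item[(b)] The trivalent vertex $\mu_s$ carries $(i,j)$ to $(i+j\bmod2)$.
\item[(c)] The wall ending $\ol\omega_t$ carries $(1)$ to the empty subexpression.
\item[(d)] Every rex move carries $\un1$ to $\un1$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a)--(c) are read off from \eqref{matrices} and \eqref{plug}. For (d) it suffices to treat $\beta_{s,t}$. In its source and in its target, $\un1$ is the only subexpression whose product is the longest element of $\langle s,t\rangle$. By Theorem \ref{abe}, row $\un1$ and column $\un1$ of its matrix therefore vanish away from their common entry $a$. Taking the $d_{\un1}$-coordinate of the equation $\beta_{s,t}(1_{(s,t,\dots)})=1_{(t,s,\dots)}$ shows that $a$ is a unit. The same applies to $\ol\beta_{s,t}=\beta_{t,s}$.
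\end{proof}

Order the subexpressions of $\un x$ as follows. At the first step where $\un e$ and $\un e'$ differ, their labels have the same letter. Put $\un e<\un e'$ if the label of $\un e$ at that step is $U0$, $X0$ or $D1$. This is a lexicographic order, so it is a total order.

\begin{lem}\label{triangular}
The light-leaf $SLL_{\un x,\un e}$ carries $\un e$ to $\un1$, and it kills every $\un e'>\un e$.
\end{lem}

\begin{proof}
Apply Lemma \ref{generators} to each row of the table. In every row, $\phi_k$ carries $(\un1,e_k)$ to $\un1$. If the label is $U0$ or $X0$, then $\phi_k$ kills $(\un1,1)$, by (a). If it is $D1$, then $\phi_k$ kills $(\un1,0)$, since $\mu_s$ carries $(1,0)$ to $(1)$ and $\eps_s$ kills $(1)$.

By induction, $SLL_k$ carries $(e_1,\dots,e_k)$ to $\un1$. If $\un e'>\un e$ and the first difference is at step $k$, then $SLL_{k-1}\otimes\id$ carries $(e'_1,\dots,e'_k)$ to $(\un1,1-e_k)$, which $\phi_k$ kills. Hence $SLL_{\un x,\un e}$ kills $\un e'$.
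\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
The $(\un f',\un e')$ entry of $\SDL_{\un f,\un e}$ is
\[
\bigl(d_{\un f'}^*\circ\ol{SLL}_{\un y,\un f}\bigr)\bigl(SLL_{\un x,\un e}(d_{\un e'})\bigr).
\]
By Lemma \ref{triangular}, it is zero unless $\un e'\le\un e$ and $\un f'\le\un f$, and it is a unit when $(\un f',\un e')=(\un f,\un e)$. Suppose that some coefficient is not in $\fp R$. Choose $(\un f,\un e)$ maximal, in the product order, with $r_{\un f,\un e}\notin\fp R$. Modulo $\fp A$, the $(\un f,\un e)$ entry of $\phi$ is then a unit times $r_{\un f,\un e}$. So $r_{\un f,\un e}\in\fp A\cap R$, which contradicts \eqref{prime}.
\end{proof}

\section{Spanning}\label{spanning}

Fix $\un x$ and $\un y$. Let $E$ be the graded free right $R$-module with one generator of degree $\deg\SDL_{\un f,\un e}$ for each double-leaf. Each graded piece $E^i$ is a free $\kk$-module of finite rank.

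\begin{prop}\label{bound}
There is a surjection of graded $\kk$-modules $E\to\Hom_{\MBS}(\un x,\un y)$.
\end{prop}

\subsection{Morphisms from the empty expression}

For $u\in W_J$, write $\omega_u:=\omega_{\un u}$, where $\un u$ is the rex of $u$ fixed as the target of ordinary light-leaves. Recall that every rex of an element of $W_J$ is a word in $J$.

\begin{lem}\label{absorb}
For any expression $\un w$, the right $R$-module $\Hom_{\MBS}(\varnothing,\un w)$ is spanned by the maps
\[
\ol{LL}_{\un w,\un g}\circ\omega_{u},\qquad\text{where }\un g\subset\un w\text{ and }u=\un w^{\un g}\in W_J.
\]
\end{lem}

\begin{proof}
By \eqref{unfold} and Theorem \ref{ew}, the module is spanned by the maps $\ol{LL}_{\un w,\un g}\circ LL_{\un a,\un e}\circ\omega_{\un a}$, where $\un a$ is an expression in $J$ and $\un w^{\un g}=\un a^{\un e}=:u$. In particular $u\in W_J$. The light-leaf $LL_{\un a,\un e}$ is built from the maps $\eps_s$, $\beta_{s,t}$ and $\mu_s$ with $s,t\in J$. By \eqref{wallrel} the wall absorbs the first two, and it annihilates the third:
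\[
\mu_s\circ\omega_{(s,s)}=\mu_s\ol\mu_s\circ\omega_s=0.
\]
Working upwards through $LL_{\un a,\un e}$, we find that $LL_{\un a,\un e}\circ\omega_{\un a}$ is either $\omega_u$ or zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Put $\un w=(\un y,\un x^{\rev})$. Bending the bottom strands up around the right of a diagram gives an isomorphism of graded $\kk$-modules
\[
\Hom_{\MBS}(\un x,\un y)\cong\Hom_{\MBS}(\varnothing,\un w),
\]
whose inverse bends them back. We compute the degrees of the generators in Lemma \ref{absorb}. Formula \eqref{deodhar} for $J=\varnothing$ reads $b_{\un w}=\sum_{\un g}v^{\deg LL_{\un w,\un g}}\delta_{\un w^{\un g}}$. Apply $1\otimes-$ and take the coefficient of $m_{id}$. Using \eqref{adjoint}, we get
\[
\sum_{\un w^{\un g}\in W_J}v^{\deg LL_{\un w,\un g}-l(\un w^{\un g})}=\langle m_{id}b_{\un w},m_{id}\rangle=\langle m_{id}b_{\un y},m_{id}b_{\un x}\rangle.
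\]
Since $\deg\omega_u=-l(u)$, the left side records the degrees of those generators. By \eqref{count}, the right side records the degrees of the generators of $E$. Hence $E$ surjects onto $\Hom_{\MBS}(\varnothing,\un w)$.
\end{proof}

\subsection{Proof of spanning}

\begin{proof}[Proof of Theorem \ref{main}]
Write $N=\Hom_{\MBS}(\un x,\un y)$. Let $\theta:E\to N$ be the $R$-linear map sending each generator to its double-leaf. Proposition \ref{indep} with $\fp=0$ shows that $\theta$ is injective.

Fix a degree $i$ and a maximal ideal $\fp\subset\kk$. The matrix entries of any element of $\fp N$ lie in $\fp A$. So, by Proposition \ref{indep}, $\theta$ induces an injection
\[
E^i/\fp E^i\longrightarrow N^i/\fp N^i.
\]
By Proposition \ref{bound}, the dimension of the target over $\kk/\fp$ is at most that of the source. The injection is therefore bijective. Thus $C=N^i/\theta(E^i)$ satisfies $C=\fp C$ for every maximal ideal $\fp$. The $\kk$-module $C$ is finitely generated, again by Proposition \ref{bound}. Nakayama's lemma shows that all its localizations at maximal ideals vanish, so $C=0$.
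\end{proof}

\section{Consequences of the Main Theorem}\label{consequences}

\begin{cor}
Let $J$ be any subset of $S$.
\begin{enumerate}
\item[(a)] The right $R$-module $\Hom_{\MBS}(\un x,\un y)$ is graded free. The number of basis elements of degree $i$ is the coefficient of $v^i$ in $\langle m_{id}b_{\un x},m_{id}b_{\un y}\rangle$.
\item[(b)] The functor $\tF$ is faithful.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is Theorem \ref{main} together with \eqref{count}. Part (b) is Theorem \ref{main} together with the case $\fp=0$ of Proposition \ref{indep}.
\end{proof}

In \cite[\S8]{Fel25}, the basis theorem and these two facts are used to show that the Karoubi envelope of $\MBS$ categorifies $M(J)$, and that for reflection faithful $\mathfrak h$ it is equivalent to the corresponding category of singular Soergel bimodules \cite{Wil11}. Those deductions apply unchanged, under the hypotheses made there.

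\begin{thebibliography}{EKLP24}

\bibitem[Abe24]{Abe24} N.~Abe, \emph{A homomorphism between Bott--Samelson bimodules}, Nagoya Math. J. (2024). Numbering as in arXiv:2012.09414.

\bibitem[Deo87]{Deo87} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials}, J. Algebra 111 (1987), 483--506.

\bibitem[Eli16]{Eli16} B.~Elias, \emph{Thicker Soergel calculus in type $A$}, Proc. London Math. Soc. 112 (2016); arXiv:1009.2120.

\bibitem[EKLP24]{EKLP} B.~Elias, H.~Ko, N.~Libedinsky and L.~Patimo, \emph{Singular light leaves}, arXiv:2401.03053.

\bibitem[EW16]{EW16} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory 20 (2016), 295--374.

\bibitem[EW23]{EW23} B.~Elias and G.~Williamson, \emph{Localized calculus for the Hecke category}, Ann. Math. Blaise Pascal 30 (2023); arXiv:2011.05432.

\bibitem[Fel25]{Fel25} T.~Fell, \emph{The diagrammatic spherical category}, arXiv:2512.24541.

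\bibitem[Haz24]{Haz24} A.~Hazi, \emph{Existence and rotatability of the two-colored Jones--Wenzl projector}, Bull. London Math. Soc. 56 (2024); arXiv:2302.14476.

\bibitem[Lib08]{Lib08} N.~Libedinsky, \emph{Sur la cat\'egorie des bimodules de Soergel}, J. Algebra 320 (2008), 2675--2694.

\bibitem[LW22]{LW22} N.~Libedinsky and G.~Williamson, \emph{The anti-spherical category}, Adv. Math. 405 (2022); arXiv:1702.00459.

\bibitem[Nec26]{Nec26} L.~Nechitailo, \emph{Explicit $H_3$ relation in the diagrammatic Hecke category}, arXiv:2609.34053.

\bibitem[RW21]{RW21} S.~Riche and G.~Williamson, \emph{A simple character formula}, Ann. H. Lebesgue 4 (2021), 503--535.

\bibitem[Wil11]{Wil11} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. (2011), 4555--4632.

\bibitem[Wil17]{Wil17} G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. 30 (2017), 1023--1046.

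\end{thebibliography}

\end{document}
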